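\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\tb}{|\!|\!|}
\newcommand{\eps}{\varepsilon}

\title{Interval Translation Maps with Simple and Prime Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the self-joinings of typical interval translation maps of infinite type in the Bruin--Troubetzkoy family. For almost every parameter, with respect to the natural measure on the parameter gasket and to a large class of other measures, each ergodic self-joining is either the product measure or the graph of a weak limit of powers of the map. We deduce that the typical map is simple of all orders and has no non-trivial measurable factor at all.
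\end{abstract}

\section{Introduction}

Bruin \& Troubetzkoy \cite{BT} studied the interval translation maps (ITMs)
$$
T_{\alpha,\beta}(x)=\begin{cases} x+\alpha, & x\in[0,1-\alpha),\\ x+\beta, & x\in[1-\alpha,1-\beta),\\ x-1+\beta, & x\in[1-\beta,1],\end{cases}
\qquad 0<\beta<\alpha<1 .
$$
Among them is the original example \cite{BK} of an ITM of {\em infinite type}, for which the attractor $\Omega=\bigcap_n\overline{T_{\alpha,\beta}^n([0,1])}$ is a Cantor set. Inducing on $[1-\alpha,1]$ and rescaling replaces $(\alpha,\beta)$ by
$$
G(\alpha,\beta)=\Big(\frac\beta\alpha,\ \frac{\beta-1}{\alpha}+k\Big),\qquad k=\Big\lfloor\frac1\alpha\Big\rfloor .
$$
The map is of infinite type when this step can be repeated forever within the family. The successive values $(k_n)_{n\geq1}$ of $k$, which we call the {\em digits}, then determine the map. Every sequence with $k_n>1$ for infinitely many even and infinitely many odd $n$ occurs.

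Bruin \& Radinger \cite{BR} proved weak mixing for (pre-)periodic digits and for a dense $G_\delta$-set of parameters. Artigiani, Hubert \& Skripchenko \cite{AHS} constructed a natural probability measure on the parameters of infinite type. For this measure, almost every map is uniquely ergodic \cite{AHS}, weakly mixing by Artigiani, Avila, Ferenczi, Hubert \& Skripchenko \cite{AAFHS}, and rigid by Hubert \& Skripchenko \cite{HS}. There are also exceptional maps that are isomorphic to irrational rotations \cite{AAFHS}.

Weak mixing rules out one kind of factor, namely rotations. One would like to know all the factors, and all the transformations that commute with the map. Both are governed by the {\em self-joinings}, i.e., the $T\times T$-invariant probabilities with both marginals equal to the invariant measure $\mu$. An ergodic automorphism is {\em $2$-simple} if each ergodic self-joining is $\mu\times\mu$ or is carried by the graph of a commuting automorphism. It is {\em simple of all orders} if each ergodic $n$-fold self-joining is a product of such graph joinings. It is {\em prime} if it has no factors besides itself and the one-point system. Veech \cite{V82} introduced $2$-simplicity, and asked whether typical interval exchange transformations are $2$-simple and prime. Chaika \& Eskin \cite{CE} showed that almost every exchange of three intervals is {\em not} $2$-simple.

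We answer both questions for the maps $T_{\alpha,\beta}$ of infinite type, and here the answer is positive. Theorem~\ref{thm:main} states that almost every such map is simple of all orders and prime, and that its centralizer is the weak closure of its powers. This holds for the measure of \cite{AHS}, and also for independent, identically distributed digits with full support and $\EE\log k_1<\infty$. To our knowledge, the self-joinings were not previously known for any weakly mixing ITM of infinite type.

The proof compares how often two orbits pass through each tower of the renormalization. The renormalization cocycle has a second expanding direction, so a large discrepancy between these counts persists on all smaller scales. We show that under an ergodic joining, either the discrepancy stays bounded, or the relative position of the two orbits is spread out on most scales. In the first case the geometry of the interval map forces the joining to be a graph. In the second case a Fourier argument shows that it is the product.

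Several tools come from earlier work. The second expanding direction appears in \cite{BR}, and its explanation by a shrinking area is from \cite{AAFHS}. Proposition~\ref{prop:host} is a version of the parameter exclusion of Avila \& Forni \cite{AF} and Bufetov \& Solomyak \cite{BS21}. Overlaps of tiles were used by Solomyak \cite{So} to detect discrete spectrum. Twisted substitution matrices are studied in \cite{BS20}, and long runs of one tile are the source of rigidity in \cite{HS}.

The paper has two further sections. Section~\ref{sec:typical} specifies the measures on digit sequences and collects estimates on the renormalization. Section~\ref{sec:joinings} treats joinings. The dichotomy is proved in Section~\ref{sec:dich}, its two cases are settled in Sections~\ref{sec:diffuse} and~\ref{sec:bounded}, and Section~\ref{sec:main} draws the conclusions. A counting lemma is left for Section~\ref{sec:pop}.

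\section{Typical sequences}\label{sec:typical}

\subsection{Blocks and towers}

Label the three branches $1,2,3$ from left to right. An induction step with digit $k$ corresponds to the following substitution and matrix:
$$
\chi_k:\begin{cases}1\to2\\ 2\to31^k\\ 3\to31^{k-1}\end{cases}\qquad
A_k=\begin{pmatrix}0&k&k-1\\1&0&0\\0&1&1\end{pmatrix}.
$$
With $D=\operatorname{diag}(1,1,-1)$, the matrix $DA_k^{-1}D$ is non-negative. For a word $u$ of digits, $A(u)$ denotes the product of its matrices.

Let $W^{(n)}(a)=\chi_{k_1}\circ\dots\circ\chi_{k_n}(a)$, and let $(X,\sigma)$ be the two-sided subshift generated by these words. Each $x\in X$ is in a unique way a concatenation of words $W^{(n)}(a)$, the {\em tiles of stage $n$}. For the digit sequences below, $X$ has a unique invariant probability $\mu$, and $(\Omega,T_{\alpha,\beta})$ is measurably isomorphic to $(X,\sigma,\mu)$; see \cite{BT,BR}. We work with $X$ from now on.

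Write $G^n(\alpha,\beta)=(L_{n+1}/L_n,L_{n+2}/L_n)$ with $L_0=1$. Then
\begin{equation}\label{eq:L}
k_{n+1}=\lfloor L_n/L_{n+1}\rfloor,\qquad L_{n+3}=k_{n+1}L_{n+1}+L_{n+2}-L_n .
\end{equation}
The $n$-th induced map acts on an interval of length $L_n$, with translations
$$
\gamma^{(n)}=(L_{n+1},\,L_{n+2},\,L_{n+2}-L_n).
$$
Every finite string of consecutive tiles of stage $n$ is an itinerary of this map. The row $\gamma^{(n)}$ and the row $h^{(n)}$ of tile lengths both pass to stage $n+1$ by right multiplication with $A_{k_{n+1}}$.

We use the sup-norm for rows, the $\ell^1$-norm for columns, and the maximal absolute column sum $\|\cdot\|$ for matrices. Let $\bp$ be the word consisting of twenty digits $2$. The matrices $A(\bp)$ and $DA(\bp)^{-1}D$ are strictly positive.

\begin{definition}\label{def:regular}
A stationary sequence $(r_j)_{j\in\Z}$ of random finite words of digits, called {\em blocks}, is {\em regular} if:
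\begin{itemize}
\item[(R1)] there is $C$ such that $C^{-1}\PP(u)\PP(v)\leq\PP(uv)\leq C\,\PP(u)\PP(v)$ for all finite strings $u,v$ of blocks;
\item[(R2)] $\EE\log\|A(r_1)\|<\infty$;
\item[(R3)] every block begins and ends with $\bp$;
\item[(R4)] there are words $\ba,\bb$ such that $\ba u\bb$ is a concatenation of blocks for every word $u$ of even length.
\end{itemize}
Only blocks of positive probability are considered. The digit sequence is $r_*r_1r_2\cdots$, where $r_*$ is an arbitrary fixed finite word.
\end{definition}

\begin{remark}\label{rem:examples}
Take independent, identically distributed digits with full support and $\EE\log k_1<\infty$. Fix a word without self-overlaps that has $\bp\bp$ at its centre, and cut the digit sequence in the middle of each occurrence of this word at an even position. The resulting blocks are regular.

The measure of \cite{AHS} comes from a Gibbs measure with integrable roof function on the full shift over the return paths to a cylinder, see also \cite{F,AAFHS}. The same construction applies to it, with a word that contains this cylinder on both sides of its centre. Indeed, (R1) and (R2) pass to first return processes. In both examples $r_*$ takes countably many values.
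\end{remark}

By (R1), every power of the shift on blocks is ergodic, and we may absorb $r_1$ into $r_*$ to assume that $r_*$ ends with $\bp$. {\em Level} $j\geq0$ means the stage reached after $r_*r_1\cdots r_j$. Quantities at level $j$ carry a subscript. Thus we have $W_j(a)$, $h_j$, $\gamma_j$, the interval length $\ell_j$, and $H_j=|h_j|$. Put $M_j=A(r_j)$ and $M_{j,i}=M_{j+1}\cdots M_i$, and let $\theta_{j,i}$ be the corresponding substitution. Note that $\|M_{j,i}^{-1}\|\leq C\|M_{j,i}\|^2$.

Let $a_j(x)$ be the type of the level-$j$ tile of $x$ that covers coordinate $0$, and let $p_j(x)\geq0$ be the position of this coordinate in the tile. The sets on which $(a_j,p_j)$ is constant are the {\em floors} of three towers. The column $\mu_j$ lists the measure of a floor in each tower, so $h_j\mu_j=1$ and $\mu_j=M_{j+1}\mu_{j+1}$. For $j\leq i$, the column $P_{j,i}(x)$ counts, by type, the level-$j$ tiles that precede the current one inside the current level-$i$ tile.

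The constants $c,C>0$ may change from line to line. They depend only on the law of the blocks.

\begin{lemma}\label{lem:towers}
The following hold at all levels $j\leq i$.
\begin{itemize}
\item[(a)] $h_j(a)\asymp H_j$, $\mu_j(a)\asymp H_j^{-1}$, $H_{j+1}\geq4H_j$ and $\|M_{j,i}\|\asymp H_i/H_j$. The words $W_j(a)$ have a common prefix of length at least $c_0H_j$, for a constant $c_0>0$. Any $CH_j$ consecutive symbols contain level-$j$ tiles of all three types.
\item[(b)] The entries of $\gamma_jD$ are positive and comparable to $\ell_j$. If $P$ counts the tiles in a string of consecutive level-$j$ tiles, then $|\gamma_jP|\leq\ell_j$. In particular $\gamma_j\mu_j=0$.
\item[(c)] There are a constant $\lambda>0$ and numbers $S_j\asymp H_j\ell_j$ with $S_{j+1}\leq e^{-\lambda}S_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from (R3) and the fact that all words $\chi_2\circ\chi_2(a)$ begin with $3$. The first claim in (b) follows from $\gamma_jD=\gamma_{j+1}D\cdot DM_{j+1}^{-1}D$ and (R3). The second holds because $\gamma_jP$ is the displacement of a point in an interval of length $\ell_j$.

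For (c), consider the total area of the towers over the three branches,
$$
S^{(n)}=h^{(n)}(1)(L_n-L_{n+1})+h^{(n)}(2)(L_{n+1}-L_{n+2})+h^{(n)}(3)L_{n+2}.
$$
Using \eqref{eq:L} one finds $S^{(n)}-S^{(n+1)}=(k_{n+1}-1)\,h^{(n)}(1)\,(L_{n+1}-L_{n+2})\geq0$. At the start of a block, $k_{n+1}=k_{n+2}=2$. The difference is then at least $h^{(n)}(1)L_{n+2}\geq cS^{(n)}$.
\end{proof}

Fix $\Lambda>\max\{\lambda,\EE\log\|M_1\|\}$, and put
$$
\Theta_i=C_0\sum_{l\leq i}e^{-\lambda(i-l)}\|M_l\|,
$$
where the large constant $C_0$ will be chosen in Lemma~\ref{lem:sep}. By the ergodic theorem, almost surely
\begin{equation}\label{eq:temp}
\|M_{l,l'}\|\leq e^{\Lambda(l'-l)+o(N)}\quad\text{and}\quad\Theta_l\leq e^{o(N)}\qquad\text{uniformly for }0\leq l\leq l'\leq N .
\end{equation}
Moreover, for each $\tau>0$ there is $\tau'>0$ such that almost surely, for large $N$,
\begin{equation}\label{eq:ui}
\sum_{j\in J}\log\|M_j\|\leq\tau N\qquad\text{whenever }J\subset[1,N],\ \#J\leq\tau'N .
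\end{equation}

\subsection{The second expanding direction}

\begin{lemma}\label{lem:phi}
Fix a level $j$ and put $E_i=S_j/S_i\geq e^{\lambda(i-j)}$. There is a row $\varphi_j$ of norm $1$ such that the rows $\varphi_i=\varphi_jM_{j,i}$, $i\geq j$, satisfy $\varphi_i\mu_i=0$, $|\varphi_i|\asymp E_i$, and
$$
|u|\leq C\Big(\frac{|h_iu|}{H_i}+\frac{|\gamma_iu|}{\ell_i}+\frac{|\varphi_iu|}{E_i}\Big),\qquad
|\varphi_jP_{j,i}(x)|\leq\frac{C}{C_0}E_i\Theta_i
$$
for all $u\in\R^3$ and $x\in X$.
\end{lemma}

\begin{proof}
Take $\varphi_j$ orthogonal to $\mu_j$ and $\gamma_j$. Then $\varphi_jD$ has entries of both signs. Since $\varphi_jD=\varphi_iD\cdot DM_{j,i}^{-1}D$, the same is true of $\varphi_iD$. By Lemma~\ref{lem:towers}(b), the lines spanned by $\varphi_i$ and $\gamma_i$ make an angle of at least $c$. Both lie in the plane $\mu_i^\perp$, which makes an angle of at least $c$ with $h_i$. Hence $|\det(h_i,\gamma_i,\varphi_i)|\asymp S_i|\varphi_i|$. The left hand side does not depend on $i$, which gives $|\varphi_i|\asymp E_i$ and the first inequality. The second follows from $\varphi_jP_{j,i}=\sum_{l=j+1}^i\varphi_{l-1}P_{l-1,l}$ and $|P_{l-1,l}|\leq\|M_l\|$.
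\end{proof}

Call a vector {\em definite} if its entries are all positive or all negative. Positive matrices preserve this property. If $0\leq d\leq i$ and $M_{i-d,i}w$ is definite, then
\begin{equation}\label{eq:definite}
|h_iw|\geq cH_{i-d}\,|M_{i-d,i}w|\geq cH_i\,|w|\,\|M_{i-d,i}\|^{-3}.
\end{equation}

\begin{lemma}\label{lem:nonconc}
There are $d_0\in\N$ and $p>0$ such that for every non-zero column $w$ and every $j$:
\begin{itemize}
\item[(a)] given all blocks after $r_j$, the vector $M_{j-d_0,j}w$ is definite with probability at least $p$;
\item[(b)] given all blocks up to $r_j$, the vector $DM_{j,j+d_0}^{-1}w$ is definite with probability at least $p$.
\end{itemize}
In particular, in (a) the vector $M_{j-d,j}w$ fails to be definite with probability at most $Ce^{-cd}$.
\end{lemma}

\begin{proof}
We first show that the semigroup $\Gamma$ generated by the block matrices is irreducible. If a subspace $V$ of rows is $\Gamma$-invariant, then by (R4) the space $VA(\ba)A(u)$ is the same for all words $u$ of even length, including the empty word. So $VA(\ba)$ is invariant under $A_2^2$ and $A_3^2$. For $k\geq2$, the characteristic polynomial $t^3-t^2-kt+1$ of $A_k$ has three real roots with distinct squares. A proper invariant subspace would therefore give a common left or right eigenvector of $A_2$ and $A_3$. But such an eigenvector determines its eigenvalue through the entries of $A_k$ that do not involve $k$, and the eigenvalue determines $k$.

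Let $\pi$ be the left Perron vector of some $g\in\Gamma$. By irreducibility, $\pi g'w\neq0$ for some $g'\in\Gamma$, and then $g^ng'w$ is definite for large $n$. By compactness of the sphere, finitely many strings of blocks serve for all $w$. Extend them to a common length $d_0$ and apply (R1) to obtain (a). The same argument for the semigroup $D\Gamma^{-1}D$ gives (b).
\end{proof}

\subsection{Failure of Host's condition with positive frequency}

Let $\tb\cdot\tb$ be the distance to $\Z^3$. Host's condition \cite{Host} for an eigenvalue $e^{2\pi i\xi}$ requires $\tb\xi h_j\tb$ to be small. We need it to be large for a positive proportion of the levels.

\begin{prop}\label{prop:host}
There is $c_*>0$ such that almost surely, for every $\xi\in(0,1)$, the set $\{j:\tb\xi h_j\tb\geq c_*\}$ has lower density at least $c_*$.
\end{prop}

\begin{proof}
We choose small constants $\tau_1$, then $\tau$, then $c_*$. Write $\xi h_j=z_j+w_j$ with $z_j\in\Z^3$ and $|w_j|=\tb\xi h_j\tb$. Put
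$$
e_j=z_j-z_{j-1}M_j=w_{j-1}M_j-w_j,\qquad\text{so that }|e_j|\leq\|M_j\|.
$$
Call $j$ {\em quiet} if $|w_{j-1}|,|w_j|<c_*$ and $e_j=0$. The last condition follows from the first if $\|M_j\|\leq1/(2c_*)$.

Suppose that $N$ is large and that fewer than $c_*N$ indices $j\leq N$ have $|w_j|\geq c_*$. If $c_*$ is small enough, then at most $\tau N$ indices are not quiet, and by \eqref{eq:ui} the sum of $\log\|M_j\|$ over them is at most $\tau N$. The {\em pattern} $(z_0,e_1,\dots,e_N)$ therefore belongs to a deterministic list of at most $e^{\tau_2N}$ patterns, where $\tau_2\to0$ as $\tau\to0$.

Fix a pattern in the list. It defines $z_j$, and the column $y_j=z_j\times h_j$, as functions of the blocks up to $r_j$. If $e_j=0$, then $y_j=\pm M_j^{-1}y_{j-1}$. Call $j$ {\em undecided} if $y_j\neq0$ and $Dy_j$ is not definite. A {\em trial} is an undecided multiple $j$ of $d_0$ with $e_{j+1}=\dots=e_{j+d_0}=0$. It {\em succeeds} if $j+d_0$ is not undecided, which has conditional probability at least $p$ by Lemma~\ref{lem:nonconc}(b). Between two successes there is a non-zero $e_j$, so there are at most $\tau N+1$ successes. By the binomial tail bound, for $\tau$ small, the probability of more than $\tau_1N$ undecided indices is at most $e^{-c\tau_1N}$. Take $\tau_2<c\tau_1$. By Borel--Cantelli, almost surely for large $N$, every pattern in the list has at most $\tau_1N$ undecided indices.

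Return to $\xi$. The number $d_j=|y_j|/H_j$ is comparable to the distance from $w_j$ to the line $\R h_j$. Let $(l,l']$ be a maximal interval of quiet indices in $[1,N]$, with $l\geq1$. Let $w'=w_l+sh_l$ be the point of $w_l+\R h_l$ closest to $0$, so $|s|H_l\leq\sqrt3c_*$. Then
$$
w'M_l^{-1}=w_{l-1}+sh_{l-1}-e_lM_l^{-1},\qquad|sh_{l-1}|<c_*/2 .
$$
Since $l$ is not quiet, either $e_lM_l^{-1}$ is a non-zero integer vector, or it vanishes and $|w_{l-1}|\geq c_*$. In both cases $|w'M_l^{-1}|\geq c_*/2$, so $d_l\geq cc_*\|M_l\|^{-2}$.

Let $l''$ be the first index in $[l,l']$ that is not undecided, or $l'$ if there is none. Then $d_{l''}\geq d_l\|M_{l,l''}\|^{-2}$. If $l''<l'$, then on $[l'',l']$ the number $|\gamma_jy_j|$ is constant and comparable to $\ell_j|y_j|\asymp S_jd_j$. So $d_{l'}\geq ce^{\lambda(l'-l'')}d_{l''}$. Since $d_{l'}\leq Cc_*$, we obtain
$$
\lambda(l'-l'')\leq C+2\log\|M_l\|+2\log\|M_{l,l''}\| .
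$$
For an interval with $l=0$ and $y_0\neq0$, the same holds with a constant depending on $r_*$ in place of $\log\|M_l\|$. If $y_0=0$, then $z_0$ is an integer multiple $mh_0$ of the primitive vector $h_0$. In that case $w_j=(\xi-m)h_j$, and the length of the interval is bounded in terms of $\xi$.

Sum over all intervals. The matrices on the right involve at most $(\tau+\tau_1)N$ indices. By \eqref{eq:ui}, fewer than $N/2$ indices are quiet if $\tau_1$ is small. This is a contradiction.
\end{proof}

\section{Self-joinings}\label{sec:joinings}

The goal of this section is the following result.

\begin{thm}\label{thm:main}
For every regular sequence of blocks and every initial word $r_*$, the map $(\Omega,T_{\alpha,\beta},\mu)$ almost surely has the following properties.
\begin{itemize}
\item[(i)] Every ergodic self-joining is either $\mu\times\mu$ or is carried by the graph of an automorphism in the weak closure of $\{T_{\alpha,\beta}^n:n\in\Z\}$.
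\item[(ii)] The map is prime.
\item[(iii)] The map is simple of all orders.
\end{itemize}
In particular, this holds for almost every parameter with respect to the measure of \cite{AHS}.
\end{thm}

All exceptional null sets below depend only on the blocks, never on the joining.

\subsection{Overlaps}

Follow a pair $(x,y)\in X\times X$ under $\sigma\times\sigma$. A {\em level-$j$ overlap} is a maximal time interval during which neither point passes from one level-$j$ tile to the next. For $j\leq i$, define the {\em offset} and the {\em lag}
$$
t_j=p_j(x)-p_j(y),\qquad v_{j,i}=P_{j,i}(x)-P_{j,i}(y)\in\Z^3 .
$$
Both are constant on level-$j$ overlaps, and $t_i=t_j+h_jv_{j,i}$.

For two times $s<s'$, count by type the level-$j$ tiles that $x$ completes between $s$ and $s'$, and subtract the same count for $y$. The result is the {\em discrepancy} $\Delta_j=\Delta_j(s,s')\in\Z^3$. It satisfies
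\begin{equation}\label{eq:Delta}
h_j\Delta_j=t_j(s)-t_j(s'),\qquad|\gamma_j\Delta_j|\leq2\ell_j,\qquad\Delta_j=M_{j,i}\Delta_i+v_{j,i}(s')-v_{j,i}(s).
\end{equation}
In particular $|h_j\Delta_j|\leq2H_j$. The same notation is used at an arbitrary stage $n$, with a superscript $(n)$.

\begin{lemma}\label{lem:sep}
If $C_0$ is large enough, then $|\Delta_i|>\Theta_i$ implies $|\Delta_j|\geq e^{\lambda(i-j)}$ for all $0\leq j\leq i$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} and Lemma~\ref{lem:phi}, $|\varphi_i\Delta_i|\geq(c|\Delta_i|-C)E_i$. Therefore
$$
|\Delta_j|\geq|\varphi_j\Delta_j|\geq\big(c\Theta_i-C-C\Theta_i/C_0\big)E_i .
$$
As $\Theta_i\geq C_0$, the right hand side is at least $E_i$ when $C_0$ is large.
\end{proof}

Call $v\in\Z^3$ {\em $\eta$-popular for $(j,i)$} if, for some letters $a,b$, there are at least $\eta\|M_{j,i}\|$ pairs of proper prefixes of $\theta_{j,i}(a)$ and $\theta_{j,i}(b)$ whose letter counts differ by $v$. This depends only on the blocks $r_{j+1},\dots,r_i$. We use two elementary facts.
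\begin{itemize}
\item[(P1)] For each $t$, at most $C/\eta$ of the $\eta$-popular vectors satisfy $|t-h_jv|\leq H_j$.
\item[(P2)] Let $\nu$ be a self-joining and $\mathcal E\subset X\times X$. Suppose that in each level-$i$ overlap, $v_{j,i}$ takes at most $N$ values at the times when the orbit is in $\mathcal E$. Then $\nu(\mathcal E\cap\{v_{j,i}\text{ is not }\eta\text{-popular}\})\leq CN\eta$.
\end{itemize}
For (P1), note that each prefix has at most $C$ partners that give such a $v$. For (P2), note that a value that is not popular is taken at no more than $\eta\|M_{j,i}\|H_j\leq C\eta H_i$ times of one overlap, and that level-$i$ overlaps begin with frequency at most $C/H_i$.

\begin{lemma}\label{lem:pop}
For each $\eps_1>0$ there is $\eps_0>0$ such that almost surely, for all large $m$, at most $e^{\eps_1m}$ vectors are $e^{-\eps_0m}$-popular for $(m,2m)$.
\end{lemma}

We prove this in Section~\ref{sec:pop}. Together with the randomness of the lower blocks, it shows that two popular lags cannot occur on one orbit with a moderately large discrepancy between them.

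\begin{lemma}\label{lem:DC}
There are $\eps_0,\eps_1>0$ such that almost surely the following holds for all large $m$. If $v_{m,2m}$ is $e^{-\eps_0m}$-popular at two times of one orbit, and $|\Delta_{2m}|\leq e^{\eps_1m}$ between these times, then $|\Delta_{2m}|\leq\Theta_{2m}$.
\end{lemma}

\begin{proof}
Let $d=\lfloor\lambda m/(4\Lambda)\rfloor$. By Lemma~\ref{lem:nonconc}, for a non-zero $w$ determined by the blocks after $r_m$, the vector $M_{m-d,m}w$ fails to be definite with probability at most $Ce^{-c_1m}$, where $c_1>0$. Put $\eps_1=c_1/6$ and take $\eps_0$ from Lemma~\ref{lem:pop}.

Consider all non-zero vectors $w=M_{m,2m}u+v'-v$, where $u\in\Z^3$, $|u|\leq e^{\eps_1m}$, and $v,v'$ are popular. This list is determined by the blocks after $r_m$, and for large $m$ it has at most $Ce^{5\eps_1m}$ members. By Borel--Cantelli, for large $m$ all the vectors $M_{m-d,m}w$ are definite.

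If $\Theta_{2m}<|\Delta_{2m}|\leq e^{\eps_1m}$, then $|\Delta_m|\geq e^{\lambda m}$ by Lemma~\ref{lem:sep}, and $\Delta_m$ is in the list by \eqref{eq:Delta}. Now \eqref{eq:temp} and \eqref{eq:definite} give $|h_m\Delta_m|\geq e^{\lambda m/4-o(m)}H_m$. This contradicts $|h_m\Delta_m|\leq2H_m$.
\end{proof}

\subsection{A dichotomy}\label{sec:dich}

\begin{definition}
A self-joining $\nu$ is {\em bounded} if for each $\eps>0$ there are $i_0$ and a set $\cG$ with $\nu(\cG)>1-\eps$ such that $|\Delta_i|\leq\Theta_i$, for all $i\geq i_0$, between any two visits of an orbit to $\cG$.

It is {\em diffuse} if for each $\eps>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:diffuse}
\sup_t\ \nu(|t_i-t|\leq\delta H_i)\leq\eps
\end{equation}
holds for all levels $i$ outside a set of upper density at most $\eps$.
\end{definition}

\begin{prop}\label{prop:dich}
Almost surely, every ergodic self-joining is bounded or diffuse.
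\end{prop}

\begin{proof}
Fix $\eps_2>0$ with $2\Lambda\eps_2<\eps_1$. Put $m_q=\lfloor(1+\eps_2)^q\rfloor$, $n_q=2m_q$, $\eta_q=e^{-\eps_0m_q}$, and
$$
\cP_q=\{v_{m_q,n_q}\text{ is }\eta_q\text{-popular}\}.
$$
By \eqref{eq:temp}, for large $q$,
\begin{equation}\label{eq:step}
\|M_{n_q,n_{q+1}}\|\,(\Theta_{n_{q+1}}+4)\leq e^{\eps_1m_q}.
\end{equation}

We claim that for all large $q$ and every self-joining $\nu$,
\begin{equation}\label{eq:persist}
\nu(\cP_q\setminus\cP_{q+1})\leq2^{-q}.
\end{equation}
Consider the visits to $\cP_q$ during one level-$n_{q+1}$ overlap. Between any two of them $|\Delta_{n_q}|\leq\Theta_{n_q}$, by \eqref{eq:step} and Lemma~\ref{lem:DC}. So $v_{n_q,n_{q+1}}$ takes at most $C\Theta_{n_q}^3$ values at these visits. Each value determines $t_{n_q}$, and hence by (P1) leaves at most $C/\eta_q$ values for $v_{m_q,n_q}$. Thus $v_{m_q,n_{q+1}}$ takes at most $C\Theta_{n_q}^3/\eta_q$ values. Two visits with the same value have $\Delta_{m_q}=0$, so $|\Delta_{m_{q+1}}|\leq\Theta_{m_{q+1}}$ by Lemma~\ref{lem:sep}. Hence $v_{m_{q+1},n_{q+1}}$ takes at most $e^{o(m_q)}/\eta_q$ values. By (P2), the left hand side of \eqref{eq:persist} is at most $e^{-\eps_0\eps_2m_q+o(m_q)}$, which proves the claim.

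We can equally count levels from any level $j$ instead of $0$, which gives events $\cP_q^j$. The conditions that make $q$ large involve only the blocks. So \eqref{eq:persist} holds for $\cP^j_q$ when $q\geq q_0(j)$, where $(q_0(j))_j$ is a stationary, almost surely finite sequence. Let $\nu$ be ergodic. We distinguish two cases.

{\bf Case 1:} $\nu(\liminf_q\cP^j_q)>0$ for some $j$. To ease notation, take $j=0$. One step of $\sigma\times\sigma$ changes $v_{m_q,n_q}$ only if a level-$m_q$ tile ends, and almost surely this happens for only finitely many $q$. So $\liminf_q\cP_q$ is invariant and has full measure.

For large $q_1$, the set $\cG=\bigcap_{q\geq q_1}\cP_q$ therefore has measure greater than $1-\eps$. After removing a null set, we have $\Delta_i=0$ for large $i$ between any two given times. Take two visits to $\cG$. Downward induction on $q$, using \eqref{eq:Delta}, \eqref{eq:step} and Lemma~\ref{lem:DC}, gives $|\Delta_{n_q}|\leq\Theta_{n_q}$ for all $q\geq q_1$. By \eqref{eq:temp}, $\Theta_{n_{q_1}}<e^{\lambda(n_{q_1+1}-n_{q_1})}$. Lemma~\ref{lem:sep} now gives $|\Delta_i|\leq\Theta_i$ for all $i\geq n_{q_1+1}$. So $\nu$ is bounded.

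{\bf Case 2:} $\nu(\liminf_q\cP^j_q)=0$ for all $j$. Then \eqref{eq:persist} gives $\nu(\cP_q^j)\leq2^{1-q}$ for $q\geq q_0(j)$. Given $\eps$, fix $q$ with $2^{1-q}+C\eta_q\leq\eps$ and $\PP(q_0>q)<\eps/2$. Write $i=j+m_q$ and $n=j+n_q$.

By Lemma~\ref{lem:nonconc}, we can choose $d$ and then $K$ so that the following holds with probability greater than $1-\eps/2$: we have $\|M_{i-d,i}\|\leq K$, and $M_{i-d,i}w$ is definite for all non-zero $w\in\Z^3$ with $|w|\leq4\|M_{i,n}\|$. By \eqref{eq:definite}, all these $w$ then satisfy $|h_iw|>2\delta H_i$, with $\delta=cK^{-3}$.

By the ergodic theorem, this event and $q_0(j)\leq q$ hold together for all $j$ outside a set of density less than $\eps$. For such $j$ and any $t$, the lag $v_{i,n}$ takes at most one value on $\{|t_i-t|\leq\delta H_i\}$ in each level-$n$ overlap. By (P2), this set has measure at most $\nu(\cP^j_q)+C\eta_q\leq\eps$. So $\nu$ is diffuse.
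\end{proof}

\subsection{Diffuse joinings}\label{sec:diffuse}

\begin{prop}\label{prop:diffuse}
Almost surely, the only diffuse self-joining is $\mu\times\mu$.
\end{prop}

The idea is that a joining other than the product gives an operator with an approximate eigenfunction. By averaging, we turn this function into one that behaves like $z^{p_i(x)}$ on the towers, for many frequencies $z$. That is incompatible with a diffuse offset.

Let $Ug=g\circ\sigma$. Call $g$ {\em readable at level $i$} if it depends only on the coordinates $x_s$ with $0\leq s<c_0H_i$. Such a function is constant on floors, with values $g(a,s)$, and $g(a,0)$ does not depend on $a$. For $|z|=1$, define vectors
$$
F_i^g(z)_a=\sum_{s<h_i(a)}g(a,s)z^{-s},\qquad b_i(z)_a=1-z^{-h_i(a)},\qquad V_i^g(z)=F_i^g(z)\times b_i(z).
$$
We write $dz$ for normalised Lebesgue measure on the circle.

\begin{lemma}\label{lem:V}
Let $g$ be readable at level $j$, and let $i\geq j$.
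\begin{itemize}
\item[(a)] $|V_j^g|\leq CH_j\|g\|_\infty$ and $|\frac{d}{dz}V_j^g|\leq CH_j^2\|g\|_\infty$.
\item[(b)] If $g=(U-z)u$ with $u$ readable at level $j$, then $V_j^g(z)=0$.
\item[(c)] $|V_j^g(z)|\leq C\|M_{j,i}\|\,|V_i^g(z)|$.
\item[(d)] $\|U^{h_j(a)}g-g\|_2^2\leq CH_j^{-1}\int|V_j^g|^2\,dz$ for each letter $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b) the sum telescopes to $F^g_j(z)=-z\,u(1,0)\,b_j(z)$.

For (c), decomposing level-$i$ tiles into level-$j$ tiles gives $F^g_i=NF^g_j$ and $b_i=Nb_j$. Here $N$ is a matrix whose entries are bounded in modulus by those of the transpose of $M_{j,i}$. It is a product of one matrix for each digit. For a digit $k$ and tile lengths $h$, that matrix has determinant $-z^{-h(3)-(k-1)h(1)}$. So $|\det N|=1$, and $V^g_j=(\det N)^{-1}N^{\mathsf T}V^g_i$.

For (d), let $g_a$ be the sequence of values of $g$ along tower $a$. Up to sign, the entries of $V^g_j$ are the Fourier transforms of the differences $g_ag_b-g_bg_a$ of concatenated sequences. For a string $b_1\cdots b_n$ of tiles, the difference
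$$
g_ag_{b_1}\cdots g_{b_n}-g_{b_1}\cdots g_{b_n}g_a
$$
is a sum of translates of the $n$ sequences $g_ag_{b_s}-g_{b_s}g_a$. Their supports overlap at most $C$-fold. Apply Parseval's identity, let $n\to\infty$ along a typical orbit, and use the ergodic theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diffuse}]
Suppose that $\nu\neq\mu\times\mu$ is diffuse. Define $J$ by $\langle Jf,g\rangle=\int f(x)\overline{g(y)}\,d\nu$. It commutes with $U$ and is non-zero on the functions of mean zero. So one of its real and imaginary parts, say $Q$, has a spectral value $\kappa\neq0$ on that subspace. Note that $Q$ commutes with $U$, and that $|\langle J\psi,\psi\rangle|\geq|\langle Q\psi,\psi\rangle|$.

We choose constants in the following order: $\zeta$ small, $\eps$ small, $\delta$ as in \eqref{eq:diffuse}, $L$ large, and $\eta$ small. Take a function $f$ of mean zero, depending on finitely many non-negative coordinates, with $\|f\|_2=1$ and $\|(Q-\kappa)f\|_2\leq\eta$.

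The spectral measure of $f$ has no atom at $\xi=0$. By Proposition~\ref{prop:host} and Fatou's lemma, it gives mass at least $c_*/2$ to $\{\xi:\tb\xi h_j\tb\geq c_*\}$ for a set of $j$ of lower density at least $c_*/2$. If $8\eps<c_*/4$ and $L$ is large, then there are arbitrarily large $j$ in this set for which also
\begin{itemize}
\item $\|M_{j,j+L}\|\leq e^{\Lambda L}$, and
\item \eqref{eq:diffuse} fails for at most $L/8$ of the levels $j+1,\dots,j+L$.
\end{itemize}
Put $N_i=\lfloor c_0H_i/10\rfloor$, and fix such a $j$ for which $f$ depends only on the first $N_j$ coordinates. By Lemma~\ref{lem:V}(d), $\int|V_j^f|^2dz\geq cH_j$. Define the averaging operators
$$
\sA_i^z=\frac1{N_i}\sum_{s=0}^{N_i-1}z^{-s}U^s .
$$
They commute with $Q$ and contract the $L^2$- and $L^\infty$-norms. Also $\sA_i^z-1$ is divisible by $U-z$, and $\|(U-z)\sA_i^zg\|_\infty\leq2\|g\|_\infty/N_i$.

{\bf Step 1: localisation.} Put $\varrho(z)^2=\|\sA_j^zf\|_2^2+\eta^{-2}\|\sA_j^z(Q-\kappa)f\|_2^2$. Then $\int\varrho^2dz\leq2/N_j$, so there is $z_0$ with $|V_j^f(z_0)|>cH_j\varrho(z_0)$.

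The function $\sA_j^{z_0}f$ is constant on level-$j$ floors, and these have measure at least $c/H_j$. By Cauchy--Schwarz, $\|(\sA_j^{z_0})^2f\|_\infty\leq C\varrho(z_0)$. By Lemma~\ref{lem:V}(b), this averaging does not change $V_j(z_0)$. So a suitable multiple $\psi_0$ of $(\sA_j^{z_0})^2f$ satisfies
$$
\|\psi_0\|_\infty\leq1,\qquad\|(Q-\kappa)\psi_0\|_2\leq C\eta,\qquad|V_j^{\psi_0}(z_0)|\geq cH_j .
$$
By Lemma~\ref{lem:V}(a), we have $|V_j^{\psi_0}|\geq cH_j$ on a whole arc $I$ of length $c/H_j$.

{\bf Step 2: repeated averaging.} Fix $z\in I$. For $1\leq s\leq L$, put $\psi_s=\sA^z_{j+s}\psi_{s-1}$. This function is readable at level $j+s$, and $\|(Q-\kappa)\psi_s\|_2\leq C\eta$. The numbers $u_s=\|\psi_s\|_\infty$ do not increase. By Lemma~\ref{lem:V},
$$
CH_{j+L}u_L\geq|V_{j+L}^{\psi_L}(z)|=|V_{j+L}^{\psi_0}(z)|\geq cH_j/\|M_{j,j+L}\| .
$$
Hence $u_L\geq e^{-3\Lambda L}$ for large $L$. Call $s$ {\em slow for $z$} if $u_s\geq e^{-6\Lambda}u_{s-1}$. At least $L/2$ indices are slow.

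Let $s$ be slow and put $i=j+s$. Then $\|(U-z)\psi_s\|_\infty\leq Cu_s/H_i$. So $|\psi_s|\geq u_s/2$ on at least $cH_i$ floors, and $\|\psi_s\|_2^2\geq cu_s^2$. If $\eta$ is small in terms of $\kappa$ and $L$, then
$$
|\langle J\psi_s,\psi_s\rangle|\geq|\kappa|\,\|\psi_s\|_2^2-C\eta\|\psi_s\|_2\geq c|\kappa|u_s^2 .
$$

Now partition $X$ into at most $C/\zeta$ sets $B$, each made of at most $\zeta H_i$ consecutive floors of one level-$i$ tower. On each $B$ we have $\psi_s(x)=\psi_Bz^{p_i(x)}+O(\zeta u_s)$, with a constant $|\psi_B|\leq u_s$. If $\zeta$ is small in terms of $\kappa$, it follows that
\begin{equation}\label{eq:R}
R_i(z):=\sum_{B,B'}\Big|\int_{B\times B'}z^{t_i}\,d\nu\Big|\geq c|\kappa| .
\end{equation}

{\bf Step 3: averaging over $z$.} Discard the indices $s\leq L/8$, and those for which \eqref{eq:diffuse} fails at level $j+s$. Each $z\in I$ retains at least $L/4$ slow indices. So some remaining $s$ is slow on at least a quarter of $I$. For $i=j+s$, let $t,t'$ be the offsets of two independent $\nu$-samples. Then
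$$
\frac1{|I|}\int_I\Big|\int_{B\times B'}z^{t_i}d\nu\Big|^2dz\leq\iint\min\Big\{1,\frac{CH_j}{|t-t'|}\Big\}\,d\nu\,d\nu\leq\eps+\frac{C4^{-L/8}}{\delta}.
$$
Together with \eqref{eq:R} this gives $c|\kappa|^2\leq C\zeta^{-4}(\eps+C4^{-L/8}/\delta)$. This is false for small $\eps$ and large $L$.
\end{proof}

\subsection{Bounded joinings}\label{sec:bounded}

Here we use large digits. Fix a stage $n$, and write $K=k_{n+1}$, $k=k_{n+2}$ and $\bar h=h^{(n)}(2)$. The tile of type $1$ at stage $n+1$ is $W^{(n)}(2)$. A {\em run} is a string of $k$ or $k-1$ such tiles arising from $\chi_k(2)=31^k$ or $\chi_k(3)=31^{k-1}$. If coordinate $0$ of $x$ lies in a run, let $m(x)$ be the number of its tile within the run.

\begin{lemma}\label{lem:run}
Let $0<\eps<1/100$, and let $\nu$ be an ergodic self-joining. Suppose that $\nu(\cG)\geq1-\eps^2$, and that $|\Delta^{(n)}|\leq\Theta$ between any two visits to $\cG$. Suppose also that $K\geq\Theta+2$, that the runs have $\mu$-measure at least $1-\eps$, and that $k$ is large enough in terms of $\eps$, $K$ and $|h^{(n)}|/\bar h$.

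Then there is a set $\cG'$ with $\nu(\cG')\geq1-5\eps$ on which both points lie in runs, $|m(x)-m(y)|\leq\eps k$, and $t^{(n)}$ is constant modulo $\bar h$.
\end{lemma}

\begin{proof}
Suppose that $(x,y)\in\cG$, that both points lie in runs, and that $m(x)-m(y)>\eps k$. The run of $x$ is followed by a stage-$(n+1)$ tile of type $2$ or $3$. This tile contains at least $K-1$ stage-$n$ tiles of type $1$, and has length at most $(K+1)|h^{(n)}|$. So for at least $\eps k\bar h/2$ of the next $k\bar h$ times, $x$ has completed this tile while $y$ is still in its run. At those times the first coordinate of $\Delta^{(n)}$ exceeds $\Theta$, so the orbit is outside $\cG$. The case $m(y)-m(x)>\eps k$ is symmetric. By Markov's inequality, such pairs have total measure at most $2\eps^2/\eps=2\eps$.

Let $\cG'$ be the set of pairs in $\cG$ with both points in runs and $|m(x)-m(y)|\leq\eps k$. Then $\nu(\cG')\geq1-5\eps$. Take two visits to $\cG'$, with discrepancy $\Delta^{(n)}=(d_1,d_2,d_3)$.

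Realise the stage-$(n+1)$ itineraries of $x$ and $y$ by orbits of the induced map on $[0,L_{n+1}]$. During a run, such an orbit makes at least $k-1$ steps of size $L_{n+2}$, and $kL_{n+2}\leq L_{n+1}<(k+1)L_{n+2}$. So at the $m$-th tile of a run it lies within $L_{n+2}$ of $mL_{n+2}$. At both visits, the current tiles of stages $n$ and $n+1$ coincide. Therefore
$$
|\gamma^{(n)}\Delta^{(n)}|=|\gamma^{(n+1)}\Delta^{(n+1)}|\leq(2\eps k+4)L_{n+2}.
$$
Since $\gamma^{(n)}\Delta^{(n)}=d_1L_{n+1}+(d_2+d_3)L_{n+2}-d_3L_n$, we get
$$
|d_1L_{n+1}-d_3L_n|\leq(2\eps k+4+\Theta)L_{n+2}<L_{n+1}.
$$
But $L_n\geq KL_{n+1}\geq(|d_1|+2)L_{n+1}$. This forces $d_3=0$, and then $d_1=0$. By \eqref{eq:Delta}, the two values of $t^{(n)}$ differ by a multiple of $\bar h$. By ergodicity, $t^{(n)}$ is almost everywhere constant modulo $\bar h$ on $\cG'$.
\end{proof}

\begin{prop}\label{prop:bounded}
Almost surely, for each $\eps\in(0,1/100)$ there is an infinite set $\mathcal N_\eps$ of stages with the following property. For every bounded ergodic self-joining $\nu$ and all large $n\in\mathcal N_\eps$, there is $t\in\Z$ with
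\begin{equation}\label{eq:single}
\nu\big(a^{(n)}(x)=a^{(n)}(y)=2\ \text{ and }\ t^{(n)}=t\big)\geq1-10\eps .
\end{equation}
\end{prop}

\begin{proof}
It suffices to treat rational $\eps$. Fix $\Theta_*$ with $\PP(\Theta_0\leq\Theta_*)>0$. Let $K,k,K',k'$ be integers, each large in terms of $\eps$, $\ba$, $\Theta_*$ and the previous ones. Since $\Theta_i$ depends only on the blocks up to $r_i$, conditions (R1) and (R4) show that infinitely many levels $i$ satisfy $\Theta_i\leq\Theta_*$ and are followed by the digits
$$
\ba\,(K,k,K',k',2,2)\,\bb .
$$
Let $n$ be the stage reached after $\ba$. The set $\mathcal N_\eps$ consists of the stages $n+2$ obtained in this way.

Let $\nu$ be bounded, take $\cG$ with $\nu(\cG)\geq1-\eps^2$, and let $i\geq i_0$. By \eqref{eq:Delta}, between visits to $\cG$ the discrepancy $|\Delta^{(n)}|$ is bounded in terms of $\ba$ and $\Theta_*$. Likewise $|\Delta^{(n+2)}|$ is bounded in terms of $\ba,\Theta_*,K,k$. The ratios of tile lengths at these two stages are bounded in terms of the same data.

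Let $E=W^{(n+2)}(2)$. Since $k_{n+5}=2$, every tile of stage $n+5$ consists of one run of at least $k'-1$ copies of $E$ and at most three other tiles of stage $n+3$. So these runs have measure at least $1-\eps/2$. In turn, all but a fraction $\eps/2$ of $E=W^{(n+1)}(3)\,W^{(n)}(2)^k$ is a run of copies of $W^{(n)}(2)$.

Hence Lemma~\ref{lem:run} applies both at stage $n$ and at stage $n+2$. On the intersection of the two sets $\cG'$, both points lie in tiles $E$, and $t^{(n+2)}$ is constant modulo $|E|$. Moreover $|t^{(n+2)}|\leq(\eps k+1)h^{(n)}(2)<|E|/2$ there. So $t^{(n+2)}$ is constant on this intersection.
\end{proof}

\subsection{Simplicity and primality}\label{sec:main}

We use three classical facts about a $2$-simple automorphism $T$.
\begin{itemize}
\item Every non-trivial factor of $T$ is the $\sigma$-algebra of sets invariant under a compact subgroup of the centralizer \cite{V82}.
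\item If $T$ is weakly mixing and has singular spectrum, then it is simple of all orders \cite{GHR}.
\item Two simple automorphisms without a common non-trivial factor are disjoint \cite{dJR}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Let $\nu\neq\mu\times\mu$ be ergodic. It is bounded, by Propositions~\ref{prop:dich} and~\ref{prop:diffuse}. On the event in \eqref{eq:single}, the points $\sigma^{-t}x$ and $y$ lie on the same floor. So they agree on a long window around $0$, unless this floor is close to an end of the tower. Letting $\eps\to0$, we find integers $s_q$ such that the distance from $\sigma^{s_q}x$ to $y$ tends to $0$ in $\nu$-measure. Hence $y=Sx$ almost surely, where $S=\lim\sigma^{s_q}$. By symmetry $x$ is also a function of $y$, so $S$ is invertible.

(ii) By (i) the system is $2$-simple, so it suffices to show that every compact subgroup $\mathcal K$ of the centralizer is trivial. The graph of each $S\in\mathcal K$ is an ergodic joining other than the product, so it is bounded.

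Fix $\eps<1/100$. For large $n\in\mathcal N_\eps$, the set of $S\in\mathcal K$ whose graph satisfies \eqref{eq:single} has Haar measure greater than $1/2$. Every element of $\mathcal K$ is a product of two elements of this set. So for every $S\in\mathcal K$ there is a unique integer $t(S)$ such that
$$
a^{(n)}(x)=a^{(n)}(Sx)=2\quad\text{and}\quad p^{(n)}(x)-p^{(n)}(Sx)=t(S)
$$
on a set of measure at least $1-20\eps$. Since $60\eps<1$, the map $t:\mathcal K\to\Z$ is a homomorphism. It is bounded by $h^{(n)}(2)$, so it vanishes. Thus $x$ and $Sx$ lie on the same floor with probability at least $1-20\eps$. Letting $n\to\infty$ and $\eps\to0$ gives $S=\mathrm{id}$.

(iii) A prime automorphism of a non-atomic space is weakly mixing. The runs of $E$ in the proof of Proposition~\ref{prop:bounded} show that $\sigma^{|E|}\to\mathrm{id}$ as $\eps\to0$; this is the rigidity found in \cite{HS}. So the spectrum is singular, and \cite{GHR} applies.

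The last assertion follows from Remark~\ref{rem:examples}.
\end{proof}

\begin{corollary}
For a map as in Theorem~\ref{thm:main}, the centralizer is the weak closure of the powers. It is uncountable and abelian, and has no non-trivial compact subgroup. Any two such maps are either isomorphic or disjoint.
\end{corollary}

\begin{proof}
The first statement is part (i) applied to graphs. The weak closure is abelian, and it is uncountable by rigidity. Compact subgroups were excluded in (ii). Two non-isomorphic prime maps have no common non-trivial factor, so they are disjoint by \cite{dJR}.
\end{proof}

\begin{remark}
The rotations of \cite{AAFHS} show that Theorem~\ref{thm:main} cannot hold for all parameters of infinite type. Our proof uses random and unbounded digits. It does not decide whether the self-similar or linearly recurrent maps of \cite{BR} are simple.
\end{remark}

\subsection{The proof of Lemma~\ref{lem:pop}}\label{sec:pop}

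\begin{proof}[Proof of Lemma~\ref{lem:pop}]
We choose $\tau$ small, then $R$ large, then $\eps_0$ small. The constants $C$ do not depend on these choices. Call a window of levels $[i,i+R]$ {\em tame} if
$$
\|M_{l,l'}\|\leq e^{\Lambda(l'-l)+\tau R}\quad\text{and}\quad\Theta_l\leq e^{\tau R}\qquad\text{for all }i\leq l\leq l'\leq i+R .
$$
By \eqref{eq:temp}, the probability of being tame tends to $1$ as $R\to\infty$. Call a level-$(i+R)$ overlap {\em tight} if $|\Delta_i|\leq3e^{\tau R}$ between any two of its times.

{\bf Step 1:} {\em In a tame window, $v_{i,i+R}$ takes at most $e^{C\tau R}$ values on all tight overlaps together.}

An overlap is determined by the two tile types $a,b$ and the offset $t=t_{i+R}$. Fix $a,b$ and write $h=h_{i+R}$. By symmetry we may take $t\geq0$. Use Lemma~\ref{lem:phi} with bottom level $i$. Let $\Phi(q)$ be the sum of $\varphi_i$ over the level-$i$ tiles contained in the first $q$ symbols of $W_{i+R}(b)$.

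Suppose that the offsets $t$ and $t'=t+d$ are both tight, with $d>0$. Put $Y=\min\{h(a)-t',\,h(b)-d\}$. The positions $t',\dots,t'+Y-1$ of the tile $a$ belong to both overlaps. Subtracting the two discrepancies gives
\begin{equation}\label{eq:almostper}
\Phi(q+d)-\Phi(q)-\Phi(d)=O(e^{\tau R})\qquad\text{for }0\leq q<Y .
\end{equation}
Assume that $d\geq H_i$, and define $l$ by $H_l\leq d<H_{l+1}$. The first $d$ symbols meet at most $C$ tiles of level $l+1$. So Lemma~\ref{lem:phi} gives $|\Phi(q)|\leq Ce^{\tau R}E_{l+1}$ for $q\leq d$. Iterating \eqref{eq:almostper}, with $\kappa=\Phi(d)/d$, we obtain
$$
\Phi(q)=\kappa q+O\big(e^{\tau R}(q/H_l+E_{l+1})\big)\qquad\text{for }0\leq q<Y .
$$

Put $l'=l+1+\lceil2\tau R/\lambda\rceil$. Suppose that $l'<i+R$ and $Y\geq CH_{l'}$. The first $CH_{l'}$ symbols contain level-$l'$ tiles of all three types, so
$$
\varphi_{l'}=\kappa h_{l'}+O\big(e^{\tau R}(H_{l'}/H_l+E_{l+1})\big).
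$$
Multiplying by $\mu_{l'}$, and using $\varphi_{l'}\mu_{l'}=0$, shows that $\kappa h_{l'}$ is of the order of the error term. Hence $E_{l'}\leq Ce^{\tau R}(H_{l'}/H_l+E_{l+1})$. Since $E_{l'}\geq e^{2\tau R}E_{l+1}$, the last term can be absorbed, and $e^{\lambda(l-i)}\leq E_{l'}\leq e^{C\tau R}$. So $l-i\leq C\tau R$, and $d\leq d_*:=e^{C\tau R}H_i$.

Consequently, if $d>d_*$, then $l'\geq i+R$ or $Y<CH_{l'}$. In both cases $Y\leq e^{C\tau R}d$. As $h(a)\asymp h(b)$, this gives $h(a)-t'\leq e^{C\tau R}d$, that is,
$$
h(a)-t\geq(1+e^{-C\tau R})(h(a)-t').
$$
Since $h(a)/d_*\leq e^{CR}$, a set of tight offsets with mutual distances greater than $d_*$ has at most $CRe^{C\tau R}$ elements. So the tight offsets are covered by $e^{C\tau R}$ intervals of length $2d_*$.

At the first time of an overlap with offset $t\geq0$, the lag counts the level-$i$ tiles in the first $t$ symbols of $W_{i+R}(a)$. As $t$ ranges over one of these intervals, this count varies by at most $Cd_*/H_i$. Along a tight overlap the lag varies by at most $3e^{\tau R}$. This proves Step 1.

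{\bf Step 2:} {\em A popular lag is reached with few non-tight overlaps.}

Consider the windows $[i,i+R]\subset[m,2m]$ with $i\in R\Z$. Let $v$ be $e^{-\eps_0m}$-popular for $(m,2m)$, with letters $a,b$. Take the level-$2m$ overlap with these letters and with offset $h_mv$. Each pair of prefixes in the definition of popularity gives two level-$m$ tiles that begin at the same time. So the set $Z$ of times with $v_{m,2m}=v$ fills a proportion at least $ce^{-\eps_0m}$ of this overlap.

Choose a time uniformly at random in the overlap, and reveal the overlaps containing it from the top level downwards. Suppose that $[i,i+R]$ is tame and that the current level-$(i+R)$ overlap $O$ is not tight. By Lemma~\ref{lem:sep}, the values of $v_{i,2m}$ on $Z$ form a set of diameter at most $\Theta_i\leq e^{\tau R}$. At some time of $O$, the lag $v_{i,2m}$ is therefore at distance greater than $e^{\tau R}$ from this set. The lag changes by at most $2$ within time $\min_ah_i(a)$. So the level-$i$ overlap of our random time misses $Z$ with conditional probability at least
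$$
\vartheta:=ce^{-(\Lambda+\tau)R}.
$$
It follows that the probability of lying in $Z$, and in non-tight overlaps for at least $N$ tame windows, is at most $(1-\vartheta)^N$. Take $N=\lceil(\eps_0m+C)/\vartheta\rceil$. Then some time in $Z$ lies in non-tight overlaps for fewer than $N$ tame windows.

{\bf Step 3:} {\em Counting.}

At the time just found, $v$ is determined by the lags $v_{i,i+R}$ of the windows, together with the lags of the two leftover pieces of $[m,2m]$. We count the possibilities.
\begin{itemize}
\item The leftover pieces contribute $e^{o(m)}$.
\item The choice of the non-tight tame windows contributes at most $2^{m/R}\leq e^{\tau m}$.
\item The tight tame windows contribute at most $e^{C\tau m}$, by Step 1.
\item The non-tight tame windows contribute at most $e^{CRN}$. This is at most $e^{\tau m}$ if $\eps_0$ is small and $m$ is large.
\item The windows that are not tame contribute the product of their factors $C\|M_{i,i+R}\|^3$. The variables $R^{-1}\log\|M_{0,R}\|$ are uniformly integrable by (R2). So for large $R$, the ergodic theorem bounds this product by $e^{\tau m}$, almost surely for large $m$.
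\end{itemize}
Altogether there are at most $e^{C\tau m}$ popular vectors. Choosing $\tau\leq\eps_1/C$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAFHS} M.~Artigiani, A.~Avila, S.~Ferenczi, P.~Hubert, A.~Skripchenko, {\em Typical weak mixing and exceptional spectral properties for interval translation mappings}, arXiv:2603.19401.

\bibitem{AHS} M.~Artigiani, P.~Hubert, A.~Skripchenko, {\em Renormalization for Bruin--Troubetzkoy ITMs}, arXiv:2412.07928.

\bibitem{AF} A.~Avila, G.~Forni, {\em Weak mixing for interval exchange transformations and translation flows}, Ann.\ of Math.\ {\bf 165} (2007), 637--664.

\bibitem{BK} M.~Boshernitzan, I.~Kornfeld, {\em Interval translation mappings}, Ergodic Theory Dynam.\ Systems {\bf 15} (1995), 821--832.

\bibitem{BR} H.~Bruin, S.~Radinger, {\em Interval translation maps with weakly mixing attractors}, arXiv:2312.10533.

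\bibitem{BT} H.~Bruin, S.~Troubetzkoy, {\em The Gauss map on a class of interval translation mappings}, Israel J.\ Math.\ {\bf 137} (2003), 125--148.

\bibitem{BS20} A.~Bufetov, B.~Solomyak, {\em A spectral cocycle for substitution systems and translation flows}, J.\ Anal.\ Math.\ {\bf 141} (2020), 165--205.

\bibitem{BS21} A.~Bufetov, B.~Solomyak, {\em H\"older regularity for the spectrum of translation flows}, J.\ \'Ec.\ polytech.\ Math.\ {\bf 8} (2021), 279--310.

\bibitem{CE} J.~Chaika, A.~Eskin, {\em Self-joinings for 3-IETs}, J.\ Eur.\ Math.\ Soc.\ {\bf 23} (2021), 2707--2731.

\bibitem{F} C.~Fougeron, {\em Dynamical properties of simplicial systems and continued fraction algorithms}, arXiv:2001.01367.

\bibitem{GHR} E.~Glasner, B.~Host, D.~Rudolph, {\em Simple systems and their higher order self joinings}, Israel J.\ Math.\ {\bf 78} (1992), 131--142.

\bibitem{Host} B.~Host, {\em Valeurs propres des syst\`emes dynamiques d\'efinis par des substitutions de longueur variable}, Ergodic Theory Dynam.\ Systems {\bf 6} (1986), 529--540.

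\bibitem{HS} P.~Hubert, A.~Skripchenko, {\em Rigidity and nonrigidity for interval translation maps}, arXiv:2611.27528.

\bibitem{dJR} A.~del Junco, D.~Rudolph, {\em On ergodic actions whose self-joinings are graphs}, Ergodic Theory Dynam.\ Systems {\bf 7} (1987), 531--557.

\bibitem{So} B.~Solomyak, {\em Dynamics of self-similar tilings}, Ergodic Theory Dynam.\ Systems {\bf 17} (1997), 695--738.

\bibitem{V82} W.~Veech, {\em A criterion for a process to be prime}, Monatsh.\ Math.\ {\bf 94} (1982), 335--341.

\end{thebibliography}

\end{document}
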